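\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\title{A uniform asymptotic expansion for the number of 2-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain a complete asymptotic expansion for the number of labelled 2-connected graphs with $n$ vertices and $m$ edges. It is uniform over all $n<m\le\binom n2$, and its first $J$ terms have relative error $O(m^{-J})$. In particular, a single formula has relative error $O(1/m)$ at every density, and this order is best possible. Kemkes, Sato and Wormald had found the leading term, with relative error $o(1)$, when $m-n\to\infty$ and $m=O(n\log n)$. The proof rests on an exact formula for graphs with no end-block of small excess. The same results hold for 2-edge-connected graphs.
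\end{abstract}

\section{Introduction}

The enumeration of 2-connected graphs is an old problem with roots in statistical mechanics. Functional equations relate their generating function to that of all graphs (see Harary and Palmer~\cite{HP}), so any particular value can be computed. However, the series involved diverge, and accurate estimates are not easily read off from them. This paper is about how accurately these graphs can be counted by one formula that is valid for all numbers of vertices and edges.

An $(n,m)$-graph is a simple graph on $\{1,\dots,n\}$ with $m$ edges, and its \emph{excess} is $k=m-n$. For connected $(n,m)$-graphs, Bender, Canfield and McKay~\cite{BCM} gave a first-order formula covering all $m\ge n$, and Pittel and Wormald~\cite{PWb} gave another approach. Complete expansions for connected graphs are known in separate ranges. They were found by Flajolet, Salvy and Schaeffer~\cite{FSS} for fixed $k$, by de Panafieu~\cite{dP} for $k$ proportional to $n$, and by Wright~\cite{W70} above the connectivity threshold.

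Less is known about 2-connected graphs. Wright found exact formulae for fixed $k$ in~\cite{W78}. In~\cite{W83} he treated $k=o(\sqrt n)$ with relative error $O(1/k+k^2/n)$, up to a constant that was identified by Vobly\u{\i}~\cite{Vob}. Borinsky~\cite{Bo} gave complete expansions for bridgeless cubic multigraphs, which govern the leading coefficient for fixed $k$. At the other extreme, Erd\H{o}s and R\'enyi~\cite{ER} showed that almost all $(n,m)$-graphs are 2-connected when $2m/n-\log n-\log\log n\to\infty$. The gap was closed by Kemkes, Sato and Wormald~\cite{KSW}, who built on~\cite{PWa,PWb} to obtain an asymptotic formula for $k\to\infty$ and $m=O(n\log n)$. Their theorem gives no rate of convergence, and we know of no later refinement.

Here we remove both restrictions on $m$ and obtain all the lower-order terms. The expansion is in powers of $1/m$, so its accuracy does not deteriorate when the excess is small.

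The plan is as follows. We fix $L$ and count, exactly, the graphs whose end-blocks all have excess at least $L$. For suitable $L$, the proportion of these that are not 2-connected is smaller than any prescribed power of $1/k$, provided that $k\ge m^{1/5}$ and $m=O(n\log n)$. The exact formula is a double integral, and Laplace's method turns it into an expansion in $1/k$. For $k\le m^{1/4}$ we instead use kernels to obtain an expansion in $k/m$. Comparing the two expansions where they overlap gives an error which is the product of a power of $1/k$ and the same power of $k/m$.

Several ingredients come from earlier work. The kernel method is Wright's, and the shape of our leading term is modelled on~\cite{BCM}. A Gaussian integral for the generating function of graphs is used in~\cite{FSS}. Extracting coefficients from a large power of $1-ug(x)$ (see Section~\ref{ss:exact}) is de Panafieu's approach to connected graphs~\cite{dP}. The principle that one large piece dominates a factorially divergent series goes back to Bender~\cite{Be} and is central to~\cite{Bo,dP}.

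Section~\ref{s:prelim} contains the exact formulae. Sections~\ref{s:small}--\ref{s:dense} treat three ranges of $m$, which are combined in Section~\ref{s:together}. Section~\ref{s:edge} deals with 2-edge-connected graphs.

\section{Main results}

Let $T(n,m)$ be the number of 2-connected $(n,m)$-graphs. Since $T(n,n)=(n-1)!/2$, we assume that $n<m\le N:=\binom n2$. Put
\[
k=m-n,\qquad c=2m/n,\qquad \rho=k/n=(c-2)/2,\qquad y=k/m=1-2/c .
\]
Let $f(x)=e^x-1-x$, let $\lambda$ be the positive root of $\lambda f'(\lambda)/f(\lambda)=c$, and set
\[
\mu=\frac{\lambda}{e^\lambda-1},\qquad \sigma^2=c\bigl(1-(c-1)\mu\bigr).
\]
Define
\[
F(n,m)=\binom Nm\Bigl(\frac{c}{e\lambda}\Bigr)^{2m}f(\lambda)^n\,
\frac{\sqrt\lambda}{\sigma}\,\exp\Bigl(\frac{c^2-\lambda^2}{4}\Bigr).
\]
By Lemma~\ref{l:MF} below, the main theorem of~\cite{KSW} is equivalent to the statement that $T\sim F$ when $k\to\infty$ and $m=O(n\log n)$.

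For bounded $k$ one more factor is needed. The \emph{weight} of a multigraph is the product of $1/a!$ over its classes of $a$ parallel non-loop edges and of $1/(2^aa!)$ over its vertices carrying $a$ loops. Let $(2k)!\,b_k$ be the total weight of the connected loopless cubic multigraphs on $\{1,\dots,2k\}$ with no cut-vertex. The $b_k$ are Wright's constants for blocks; they are positive, with $b_1=1/12$ and $b_2=5/48$. Set
\[
\omega_k=\frac{2\pi e}{\sqrt3}\,\frac{b_k}{(3k-1)!}\Bigl(\frac{18k^2}{e^2}\Bigr)^k .
\]

Our main theorem is as follows.

\begin{thm}\label{t:main}
There are bounded functions $\alpha_j(c)$ and bounded sequences $\beta_j(k)$ such that, for every fixed $J\ge1$ and uniformly for $n<m\le\binom n2$,
\[
T(n,m)=F(n,m)\Bigl(\omega_k+\sum_{j=1}^{J-1}\frac{\alpha_j(c)+\beta_j(k)}{m^j}+O(m^{-J})\Bigr).
\]
Moreover $\omega_k=1-13/(18k)+O(k^{-2})$. In particular,
\begin{equation}\label{e:first}
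T(n,m)=\omega_k F(n,m)\bigl(1+O(1/m)\bigr).
\end{equation}
\end{thm}

When $k$ is large there is a simpler form. Call a function of $c$ \emph{tame} if it is a rational function of $\lambda$ and $e^\lambda$, and is $O(c^C)$ on $(2,\infty)$ for some $C$.

\begin{thm}\label{t:k}
There are tame functions $a_0=1,a_1,a_2,\dots$ such that, for every fixed $J\ge1$ and uniformly for $n<m\le\binom n2$,
\begin{equation}\label{e:kexp}
T(n,m)=F(n,m)\Bigl(\sum_{j<J}\frac{a_j(c)}{k^j}+O(k^{-J})\Bigr).
\end{equation}
Each $a_j$ is analytic on $[2,\infty)$, and for $j\ge1$ it is $O(c^Ce^{-c})$ for some $C=C(j)$. Also $a_1(2)=-13/18$.
\end{thm}

The proofs give a finite procedure for computing each coefficient, and $a_1$ is displayed in~\eqref{e:a1}. The two theorems show that
\[
\frac{T}{\omega_kF}=1+\frac{a_1(c)+13/18}{k}+O(k^{-2}).
\]
The numerator is analytic on $[2,\infty)$ and tends to $13/18$ as $c\to\infty$, so it has finitely many zeros. Hence the error in~\eqref{e:first} has order exactly $1/m$ for all but finitely many fixed $c$. As $a_1$ is not constant, no other factor depending only on $k$ would give a uniform error $o(1/m)$.

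We deduce both theorems from results for two overlapping ranges.

\begin{thm}\label{t:cases}
There are numbers $\gamma_i(k)$, with $\gamma_0(k)=\omega_k$, and functions $a_j$ with the properties listed in Theorem~\ref{t:k}, such that the following hold uniformly for every fixed $J\ge1$.
\begin{enumerate}
\item[(a)] If $k\le m^{1/4}$, then $T/F=\sum_{i<J}\gamma_i(k)y^i+O\bigl((k^2y)^J\bigr)$.
\item[(b)] If $k\ge m^{1/5}$, then \eqref{e:kexp} holds.
\end{enumerate}
\end{thm}

Throughout, $C$ and $\eps$ denote positive constants that may change from line to line. They, and the constants implicit in $O(\cdot)$, may depend on parameters declared to be fixed, but not on $n$ or $m$. Finitely many pairs $(n,m)$ can always be ignored. We use the convention $(-1)!!=1$.

\section{Background and preliminary results}\label{s:prelim}

\subsection{The parameters}

Put $g(x)=2f(x)/x^2$. The definition of $\lambda$ gives
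\begin{equation}\label{e:id}
\eta:=1-\mu=\lambda/c,\qquad \mu g(\lambda)=2/c=1-y .
\end{equation}
Let $Y$ be the truncated Poisson variable with $\mathbb P(Y=j)=q_j:=\lambda^j/(j!f(\lambda))$ for $j\ge2$. It has mean $c$ and variance $\sigma^2=\lambda\,dc/d\lambda$. As $\lambda\to0$ we have $\rho\sim\lambda/6$ and $\sigma^2\sim\lambda/3$, while as $\lambda\to\infty$ we have $c\sim\sigma^2\sim\lambda$. So, uniformly for $c>2$,
\[
\lambda=\Theta(\rho),\qquad \sigma^2=\Theta(\rho),\qquad c-\lambda=c\mu=O(1).
\]
Also $\lambda$ is an analytic function of $c$, and of $y$, at $c=2$. A tame function is meromorphic in $\lambda$ and bounded as $\lambda\downarrow0$, so it is analytic on $2\le c<\infty$.

For sparse graphs it is convenient to normalise by
\[
M=\frac{n!\,\sqrt2\,(2k/e)^k\,h}{2\pi n\sigma\,\mu^n(\lambda^2y)^k},
\qquad\text{where}\quad h=\sqrt\eta\,e^{-c/2-\lambda^2/4}.
\]
By \eqref{e:id} and Stirling's formula, $M\sim(2m-1)!!\,f(\lambda)^n\lambda^{-2m}h/\sqrt{2\pi n\sigma^2}$, which is the expression in~\cite{KSW}.

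\begin{lem}\label{l:MF}
There are polynomials $p_0=1,p_1,\dots$ such that, for fixed $J$ and $c=O(\log n)$,
$M/F=\sum_{j<J}p_j(c)m^{-j}+O(c^Cm^{-J})$.
\end{lem}

\begin{proof}
Write $\St(n)=n!/(\sqrt{2\pi n}\,(n/e)^n)$ and $\binom Nm=n^{2m}\Pi/(2^mm!)$, where $\Pi=\prod_{i=0}^{m-1}(1-1/n-2i/n^2)$. Substituting $\mu=\lambda^2/(cf(\lambda))$ in $M$ gives
\[
M/F=\St(n)\St(m)\,e^{-c/2-c^2/4}/\Pi .
\]
Expanding the logarithms and summing over $i$ gives an expansion
\begin{equation}\label{e:Pi}
\log\Pi=-\frac c2-\frac{c^2}4-\frac{c^3+3c^2-3c}{12n}+\cdots
\end{equation}
in powers of $1/n$, whose coefficients are polynomials in $c$. The remainder after the term in $n^{1-J}$ is $O(c^Cn^{-J})$. Now use Stirling's series and $1/n=c/(2m)$.
\end{proof}

\subsection{Kernels and blocks of given excess}

By the pairing model, the multigraphs on $\{1,\dots,\nu\}$ with $l$ edges and minimum degree at least $\delta$ have total weight
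\begin{equation}\label{e:pair}
(2l-1)!!\,[x^{2l}]\Bigl(\sum_{j\ge\delta}x^j/j!\Bigr)^{\nu}.
\end{equation}
Let $B_k(u)=\sum_nT(n,n+k)u^n/n!$. Thus
\[
B_0(u)=\frac12\Bigl(\log\frac1{1-u}-u-\frac{u^2}2\Bigr),\qquad B_0'(u)=\frac{u^2}{2(1-u)} .
\]
The next lemma is Wright's description of $B_k$, with a bound on the coefficients. Put $W_k=(6k-1)!!/((2k)!\,36^k)$.

\begin{lem}\label{l:kernel}
For $k\ge1$ we have $B_k(u)=\sum_{i=0}^{5k}b_{k,i}(1-u)^{i-3k}$, where $b_{k,0}=b_k$ and $|b_{k,i}|\le W_k(32k^2)^i$.
\end{lem}

\begin{proof}
Suppressing the vertices of degree 2 in a 2-connected graph of excess $k$ gives its \emph{kernel}. This is a connected loopless multigraph with minimum degree at least 3 and no cut-vertex. It has $\nu=2k-d$ vertices and $3k-d$ edges for some $d\ge0$, and it is cubic when $d=0$. Conversely, every simple subdivision of such a multigraph is 2-connected.

Put $v=1-u$. In a class of $a$ parallel edges, at most one may be left undivided. So the class contributes
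\[
\frac{(u/v)^a}{a!}+\frac{(u/v)^{a-1}}{(a-1)!}=\frac{(1-v)^{a-1}(1+(a-1)v)}{a!\,v^a}.
\]
Hence a labelled kernel contributes to $B_k$ its weight times $v^{d-3k}/\nu!$ times a polynomial in $v$. This polynomial has constant term 1 and degree at most $\nu+3k-d$. Its coefficients are bounded in absolute value by those of $e^{(\nu+2(3k-d))v}$, and so by those of $e^{8kv}$.

The series $\sum_{j\ge3}x^j/j!$ is dominated coefficientwise by $x^3e^x/6$. By \eqref{e:pair}, the total weight for given $d$, divided by $\nu!$, is therefore at most
\[
\frac{(6k-2d-1)!!\,\nu^d}{\nu!\,6^\nu}\le W_k(24k^2)^d .
\]
Thus $|b_{k,i}|\le W_k\sum_{d\le i}(24k^2)^d(8k)^{i-d}\le W_k(32k^2)^i$.
\end{proof}

\subsection{Graphs with no small end-blocks}\label{ss:exact}

A \emph{block} is a maximal 2-connected subgraph or a bridge. An \emph{end-block} is a block containing at most one cut-vertex. Fix $L\ge0$ and call a block \emph{small} if its excess is less than $L$. Let $\cS^{(L)}$ be the class of graphs, including the empty graph, with no isolated vertices and no small end-blocks. Then $\cS^{(0)}$ is the class of \emph{cores}, that is, graphs with minimum degree at least 2, and it contains every $\cS^{(L)}$. Let $S_j(u)=S^{(L)}_j(u)$ be the exponential generating function of the members of $\cS^{(L)}$ with excess $j$.

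With primes denoting derivatives in $u$, put
\[
P=\sum_{0\le j<L}B_j(u)w^j,\qquad t=\log(1+w),\qquad
\tau=\frac1t-\frac1w=\frac12-\frac w{12}+\cdots,\qquad s=x+u+wP',
\]
and define
\begin{equation}\label{e:H}
H=\sum_{d\ge0}H_d(x,u)w^d
=\sqrt{\frac wt}\,\exp\Bigl(-P-xP'-\frac{wP'^2}2-\frac{\tau s^2}2-\frac s2-\frac t8\Bigr).
\end{equation}
In particular,
\begin{equation}\label{e:H0}
H_0=\begin{cases}\exp\bigl(-(x+u)^2/4-(x+u)/2\bigr)&\text{if }L=0,\\[2pt]
\sqrt{1-u}\,\exp\bigl(-x^2/4-x/(2(1-u))\bigr)&\text{if }L\ge1.\end{cases}
\end{equation}
So $H_0(\lambda,\mu)=h$ for $L\ge1$. For $L=0$ the value is $h\exp(B_0(\mu)+c\mu^2/2)=O(h/\sqrt\eta)$. Each $H_d/H_0$ is a polynomial in $x$, $u$ and $1/(1-u)$, and is the same for all $L>d$.

\begin{prop}\label{p:exact}
With $D=1-ug(x)$, we have for all $j\ge0$
\[
S_j(u)=\sum_{d=0}^{j}(2j-2d-1)!!\,[x^{2j-2d}]\,H_d(x,u)\,D^{d-j-1/2}.
\]
\end{prop}

\begin{proof}
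We work with formal power series in which $w$ marks edges and $z$ marks vertices, and we put $u=wz$. Then $\cS^{(L)}$ has generating function $S(z)=\sum_jS_j(u)w^j$, the small blocks have generating function $\Gamma(z)=wz^2/2+P$, and all graphs have generating function $\cG(z)=\sum_le^{t\binom l2}z^l/l!$.

Let $U(\hat z)$ count the connected graphs all of whose blocks are small, including the single vertex. Let $z=\hat z\,dU/d\hat z$ count the rooted ones. The usual decomposition at the root (see~\cite{HP}) gives $z=\hat z\exp(d\Gamma/dz)$. Here $d\Gamma/dz=wp$, where $p=z+P'$. In a connected graph, the number of vertices plus the number of blocks exceeds the number of vertex--block incidences by one. Hence $U(\hat z)=z+\Gamma(z)-zwp$.

A connected graph not counted by $U$ has a unique minimal connected union of blocks containing all its blocks that are not small. This subgraph lies in $\cS^{(L)}$, and the graph is recovered by attaching at each of its vertices an arbitrary rooted graph counted by $z$. Therefore $\cG(\hat z)=e^{U(\hat z)}S(z)$, that is,
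\begin{equation}\label{e:prune}
S(z)=\cG(ze^{-wp})\exp\bigl(-z+wp^2/2-P-wP'^2/2\bigr).
\end{equation}

Let $\cE$ be the linear map that replaces $x^{2l}$ by $(2l-1)!!\,w^l$ and odd powers of $x$ by $0$. This is expectation for a normal variable of variance $w$. As $1+\tau w=w/t$, the Gaussian integral gives the formal identity $\cE(e^{ax-\tau x^2/2})=\sqrt{t/w}\,e^{ta^2/2}$. We claim that for any series $Q$ in $z$ and $w$, with $p=z+Q$ and $s=x+wp$,
\begin{equation}\label{e:gauss}
\cG(ze^{-wp})\,e^{-z+wp^2/2}
=\cE\Bigl(e^{zf(x)}\sqrt{w/t}\;e^{-xQ-\tau s^2/2-s/2-t/8}\Bigr).
\end{equation}
To see this, write $e^{zf(x)}=e^{-z-zx}\sum_lz^le^{lx}/l!$. In the $l$th term on the right, the coefficient of $x$ in the exponent is $a=l-\frac12-pw/t$. So this term equals
\[
\frac{z^l}{l!}\exp\Bigl(-z+\frac{ta^2}2-\frac{\tau w^2p^2}2-\frac{wp}2-\frac t8\Bigr)
=\frac{z^l}{l!}\exp\Bigl(-z+t\binom l2-lwp+\frac{wp^2}2\Bigr),
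\]
which proves the claim. Taking $Q=P'$, we obtain $S=\cE(e^{zf(x)}H)$.

Finally, $zf(x)=ug(x)x^2/(2w)$. Extracting the coefficient of $w^j$ with $u$ held fixed gives
\[
S_j(u)=\sum_{d=0}^j\sum_{l\ge0}\frac{(2(j-d+l)-1)!!}{2^l\,l!}\,[x^{2j-2d}]\,H_d\,(ug(x))^l ,
\]
and the sum over $l$ is a binomial series.
\end{proof}

Simple graphs have weight 1. So \eqref{e:pair} and the same binomial series show that $S^{(0)}_j(u)$ is dominated coefficientwise by $(2j-1)!!\,[x^{2j}]D^{-j-1/2}$. This last power of $D$ has nonnegative coefficients, and $D=y$ at $(x,u)=(\lambda,\mu)$. Hence
\begin{equation}\label{e:crude}
S_j^{(0)}(\mu)\le(2j-1)!!\,(\lambda^2y)^{-j}y^{-1/2}.
\end{equation}

\section{The case $k\le m^{1/4}$}\label{s:small}

Here we prove Theorem~\ref{t:cases}(a), by showing that for each $k$ the ratio $T/M$ extends to a bounded analytic function of $y$ on a disc of radius $\eps k^{-2}$.

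We may assume that $n>5k$. Lemma~\ref{l:kernel} gives
\[
\frac{T(n,m)}{n!}=\sum_{i<3k}b_{k,i}\binom{n+3k-i-1}{3k-i-1}.
\]
The right side is a polynomial in $n$ with leading term $b_kn^{3k-1}/(3k-1)!$. For complex $n$ with $|n|\ge200k^3$ and $l<3k$ we have $|\binom{n+l}{l}|\le2|n|^l/l!$. For such $n$ the polynomial therefore has absolute value at most
\begin{equation}\label{e:polybound}
\frac{2W_k|n|^{3k-1}}{(3k-1)!}\sum_{i\ge0}\Bigl(\frac{96k^3}{|n|}\Bigr)^i\le\frac{4W_k|n|^{3k-1}}{(3k-1)!}.
\end{equation}

On the other hand,
\[
\frac M{n!}=\frac{\sqrt2}{2\pi}\,n^{3k-1}\Bigl(\frac{2}{ek^2}\Bigr)^k\,\frac h\sigma\,
\Bigl(\frac{\mu^{-1/\rho}\rho^3}{\lambda^2y}\Bigr)^k .
\]
The functions $h/\sigma$ and $\mu^{-1/\rho}\rho^3/(\lambda^2y)$ are analytic at $y=0$, where they take the values $\sqrt{3/2}/e$ and $e^3/36$. Hence
\[
\frac M{n!}=V_k\,n^{3k-1}\phi_1(y)\phi_2(y)^k,\qquad
V_k=\frac{\sqrt3}{2\pi e}\Bigl(\frac{e^2}{18k^2}\Bigr)^k,
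\]
where $\phi_1$ and $\phi_2$ are analytic at $0$, do not depend on $k$, and satisfy $\phi_1(0)=\phi_2(0)=1$. By Stirling's formula, $W_k/(3k-1)!=O(V_k)$.

Since $1/n=y/(k(1-y))$, it follows from \eqref{e:polybound} that $T/M$ is the value of a function of $y$ that is analytic on $|y|\le\eps k^{-2}$ and bounded there uniformly in $k$. Its value at $0$ is $b_k/((3k-1)!\,V_k)=\omega_k$. When $k\le m^{1/4}$ we have $k^2y\le m^{-1/4}$. So Cauchy's estimates give an expansion of $T/M$ in powers of $y$, with $i$th coefficient $O(k^{2i})$ and remainder $O((k^2y)^J)$.

By Lemma~\ref{l:MF}, with $c=2/(1-y)$ and $1/m=y/k$, the ratio $M/F$ has an expansion in powers of $y$ with constant term 1, bounded coefficients and remainder $O(y^J)$. Multiplying the two expansions proves Theorem~\ref{t:cases}(a).

\section{The case $k\ge m^{1/5}$ and $c=O(\log n)$}\label{s:middle}

\begin{prop}\label{p:middle}
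There are tame functions $a_0=1,a_1,\dots$ such that, for all fixed $J$ and $K$, and uniformly for $k\ge m^{1/5}$ and $c\le K\log n$,
\[
T/F=\sum_{j<J}a_j(c)k^{-j}+O(c^Ck^{-J}).
\]
\end{prop}

In this range we may assume that $k$ is large. We have $c=O(\log k)$, and
\begin{equation}\label{e:poly}
n,\ \ 1/\rho,\ \ 1/y,\ \ 1/\eta,\ \ 1/\mu\ \ \text{are all at most }k^{C_0},
\end{equation}
where $C_0$ depends only on $K$. (For the last of these, note that $\mu\ge e^{-c}$.)

Fix $L\ge0$. We substitute $x=\lambda e^{\ii\theta}$ and $u=\mu e^{\ii\rho\xi}$, and write $r=(|\xi|^2+|\theta|^2)^{1/2}$. Let $\cT$ be the real rectangle $|\theta|\le\pi$, $|\xi|\le\pi/\rho$. With $\chi(\theta)=g(x)/g(\lambda)=\mathbb E\,e^{\ii\theta(Y-2)}$, define
\[
\Delta=\frac Dy=1+\frac{1-e^{\ii\rho\xi}\chi(\theta)}{\rho},\qquad
\Phi=\ii(\xi+2\theta)+\log\Delta,\qquad
A_d=\frac{(x^2y)^dH_d(x,u)}{H_0(\lambda,\mu)} .
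\]
On $\cT$ we have $\operatorname{Re}\Delta\ge1$, and we use principal branches. Since $Y-2$ has mean $2\rho$ and variance $\sigma^2$, we have $\Phi=\Psi+{}$terms of degree at least 3, where
\[
\Psi=\frac{1+\rho}2(\xi+2\theta)^2+\frac{\sigma^2}{2\rho}\theta^2 .
\]
For real arguments $\Psi\ge\eps r^2$, and the Hessian of $\Psi$ has determinant $\sigma^2/y$. We need the following estimates, whose proof is in Section~\ref{ss:bounds}.

\begin{lem}\label{l:bounds}
The following hold uniformly for $c>2$ and $d\ge0$.
\begin{enumerate}
\item[(i)] On the complex ball $r\le\eps c^{-2}$, the functions $\Phi$, $\Delta^{\pm1/2}$ and $A_0$ are analytic and $O(1)$.
\item[(ii)] On this ball and on $\cT$, we have $|A_d|\le C(Cc^4)^d|A_0|$.
\item[(iii)] On $\cT$, we have $|A_0|\le\eta^{-1/2}e^{Cc^2}$ and $|\Delta|^2\ge1+\eps r^2/c^2$.
\end{enumerate}
\end{lem}

By (iii) and \eqref{e:poly}, $|A_0|\le\exp(O(\log^2k))$ on $\cT$, and
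\begin{equation}\label{e:tail}
|A_0|\,|\Delta|^{-k/6}\le\exp(-k^{1/6})\qquad\text{on $\cT$ when }r\ge k^{-2/5}.
\end{equation}
Together with (i), this shows that $|A_0||\Delta|^{-k/6}=O(1)$ throughout $\cT$. We deduce that, uniformly on $\cT$ and for $k/3\le j\le k$ and $0\le d\le j$,
\begin{equation}\label{e:terms}
\frac{(2j-2d-1)!!}{(2j-1)!!}\,\bigl|A_d\,\Delta^{d-j-1/2}\bigr|=O(k^{-d/2}).
\end{equation}
Indeed, the ratio of double factorials is at most $(e/j)^d$, so by (ii) the left side is at most $C(Cc^4/k)^d|A_0||\Delta|^{d-j}$. The product $|A_0||\Delta|^{d-j}$ is $O(1)$ if $d\le j/2$, and is at most $\exp(O(\log^2k))\le2^d$ otherwise.

Proposition~\ref{p:exact} and Cauchy's formula give, for $|u|=\mu$,
\begin{equation}\label{e:cauchy}
S_j(u)=\frac{H_0(\lambda,\mu)}{(\lambda^2y)^j\sqrt y}\sum_{d=0}^j\frac{(2j-2d-1)!!}{2\pi}
\int_{-\pi}^{\pi}A_d\,\Delta^{d-j-1/2}e^{-2\ii j\theta}\,d\theta .
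\end{equation}
(The series converge because $\mu<1$ and $\mu g(\lambda)<1$.) Taking $L=0$ and using \eqref{e:terms}, we get
\begin{equation}\label{e:sharp}
S_j^{(0)}(\mu)=O\bigl((2j-1)!!\,(\lambda^2y)^{-j}\,h/\sqrt{\eta y}\,\bigr)\qquad(k/3\le j\le k).
\end{equation}
Unlike \eqref{e:crude}, this bound retains the factor $h$, which can be smaller than any power of $1/k$. It allows us to compare $\cS^{(L)}$ with the 2-connected graphs.

\begin{lem}\label{l:one}
For fixed $L\ge1$ we have $T(n,m)=n!\,[u^n]S_k^{(L)}(u)+O(Mk^{C_1-L})$, where $C_1$ depends only on $K$.
\end{lem}

\begin{proof}
As $k\ge L$, every 2-connected $(n,m)$-graph is in $\cS^{(L)}$. Any other $(n,m)$-graph in $\cS^{(L)}$ has two distinct end-blocks, each of excess at least $L$. Delete the first, keeping its cut-vertex if it has one, and then repeatedly delete vertices of degree 1. This second step removes a path, possibly of length 0, and leaves a core containing the second end-block. The excess of a core is $\frac12\sum_v(\deg v-2)$, so this core also has excess at least $L$.

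Thus the graph is formed from two cores, of excesses $i$ and $j$ with $L\le i\le j$, in one of two ways. Either it is their disjoint union, and $i+j=k$. Or a vertex of one is joined to a vertex of the other by a path of length $l\ge0$, and $i+j=k-1$. The two vertices can be chosen in at most $n^2$ ways, and the path contributes $\sum_{l\ge0}u^{l-1}=1/(u(1-u))$ to the generating function. So the number of these graphs is at most
\[
\frac{n!}{\mu^n}\cdot\frac{n^2}{\mu\eta}
\sum_{\substack{L\le i\le j\\ i+j\in\{k-1,k\}}}S_i^{(0)}(\mu)\,S_j^{(0)}(\mu).
\]
Apply \eqref{e:crude} to the first factor and \eqref{e:sharp} to the second, and note that
\[
\frac{(2i-1)!!\,(2j-1)!!}{(2i+2j-1)!!}=\binom{i+j}{i}\Big/\binom{2i+2j}{2i}\le\binom{i+j}{i}^{-1}.
\]
The sum of these reciprocal binomial coefficients is $O(k^{-L})$. By \eqref{e:poly}, the remaining factors amount to $O(Mk^{C_1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:middle}]
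Fix $L>C_1+J$. Applying Cauchy's formula in $u$ to \eqref{e:cauchy}, and using $n\rho=k$, we obtain
\begin{equation}\label{e:sum}
\frac{n!\,[u^n]S_k}{M}=\sum_{d=0}^k\frac{(2k-2d-1)!!}{\sqrt2\,(2k/e)^k}\,I_d,
\qquad
I_d=\frac{k\sigma}{2\pi\sqrt y}\iint_{\cT}A_d\,\Delta^{d-1/2}e^{-k\Phi}\,d\xi\,d\theta .
\end{equation}
By \eqref{e:terms} and \eqref{e:poly}, the terms with $d\ge d_0$ contribute $O(k^{-J})$ if the constant $d_0$ is large enough. For fixed $d$, the factor multiplying $I_d$ has an asymptotic series in $1/k$ beginning with $(2k)^{-d}$. It remains to expand $I_d$ for fixed $d$.

By \eqref{e:tail} we may restrict the integral to $r\le k^{-2/5}$, with an error smaller than any power of $1/k$. The Taylor coefficients of $\Phi$ and $A_d\Delta^{d-1/2}$ at the origin, in the variables $\ii\xi$ and $\ii\theta$, are real rational functions of $\lambda$ and $e^\lambda$. By Lemma~\ref{l:bounds} and Cauchy's estimates they are tame, and $\Phi-\Psi=O(c^6r^3)$ on the ball in (i).

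Put $(\xi,\theta)=k^{-1/2}\mathbf v$, so that $|\mathbf v|\le k^{1/10}$. The function
\[
\delta\longmapsto(A_d\Delta^{d-1/2})(\delta\mathbf v)\,\exp\bigl(-\delta^{-2}(\Phi-\Psi)(\delta\mathbf v)\bigr)
\]
is analytic and $O(c^{4d})$ for $|\delta|\le\eps c^{-6}(1+|\mathbf v|)^{-3}$. The point $\delta=k^{-1/2}$ lies within half this radius. So the value there is
\[
\sum_{l<2J}k^{-l/2}R_l(\ii\mathbf v)+O\bigl(c^C(1+|\mathbf v|)^{6J}k^{-J}\bigr),
\]
where $R_l$ is a polynomial with tame coefficients and the same parity as $l$.

We must integrate this against $\sigma e^{-\Psi(\mathbf v)}/(2\pi\sqrt y)$, which is a Gaussian probability density with bounded, tame covariances. Extending the integration to the whole plane has negligible effect, and the terms with odd $l$ vanish. Hence $I_d$ has an expansion in $1/k$ with tame coefficients and remainder $O(c^Ck^{-J})$. For $d=0$ the constant term is 1.

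By Lemma~\ref{l:one}, $T/M$ has an expansion of the same kind. Its coefficient of $k^{-j}$ involves only $H_0,\dots,H_j$, and so does not depend on $J$, $K$ or $L>j$. Multiplying by the expansion in Lemma~\ref{l:MF}, with $1/m=y/k$, completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{l:bounds}}\label{ss:bounds}

(i) On the ball, $x-\lambda=O(\lambda r)$ and $u-\mu=O(\mu\rho r)=O(\eta r)$. Since $g'$ is dominated coefficientwise by $g$, we have $|\chi-1|\le e^{|x-\lambda|}-1=O(\rho r)$. Thus $\Delta=1+O(r)$. Also
\[
(1-u)/\eta=1+O(r),\qquad x/(1-u)=c+O(cr),\qquad x^2-\lambda^2=O(c^2r),
\]
and $(x+u)^2-(\lambda+\mu)^2=O(c^2r)$. Now (i) follows from \eqref{e:H0}, if $\eps$ is small enough.

(ii) On both sets we have $|x|\le2\lambda$, $|u|\le1$ and $|1-u|\ge\eta/2$. By Lemma~\ref{l:kernel}, $B_j=O(\eta^{-3j})$ for fixed $j\ge1$, and $B_j'=O(\eta^{-3j-1})$ for fixed $j\ge0$. Let $|w|\le\eta^3/c^2$, which is at most $1/4$, and let $P_0$ be the value of $P$ at $w=0$. Then
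\begin{gather*}
P-P_0=O(1),\qquad x(P'-P_0')=O(\lambda/(\eta c^2))=O(1),\qquad wP'^2=O(1),\\
wP'=O(c^{-2}),\qquad \tau s^2-(x+u)^2/2=O(|w|c^2+c|wP'|)=O(1).
\end{gather*}
So $H/H_0=O(1)$ by \eqref{e:H}, and Cauchy's estimate in $w$ gives $|H_d|\le C(c^2/\eta^3)^d|H_0|$. Finally, $\lambda^2y\,c^2/\eta^3=c^4(c-2)/\lambda=O(c^4)$.

(iii) On $\cT$ we have $|x/(1-u)|\le c$ and $|1-u|\le2$, so the bound on $A_0$ follows from \eqref{e:H0}. Put $\zeta=e^{\ii\rho\xi}\chi(\theta)$. Then
\[
|\Delta|^2=1+2\operatorname{Re}(1-\zeta)/\rho+|1-\zeta|^2/\rho^2 .
\]
For the second term,
\[
2\operatorname{Re}(1-\zeta)\ge1-|\chi|^2=\sum_{i,j}q_iq_j\bigl(1-\cos(i-j)\theta\bigr)
\ge2(1-\cos\theta)\sum_jq_jq_{j+1}.
\]
Markov's inequality gives $\mathbb P(Y\le2c)\ge\frac12$, and $q_{j+1}=\lambda q_j/(j+1)$. By the Cauchy--Schwarz inequality, the last sum is therefore at least $\lambda/(8c(2c+1))$. So the second term is at least $\eps\theta^2/c^2$, which suffices if $|\xi|\le2\pi|\theta|$. Otherwise
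\[
|1-\zeta|\ge|1-e^{\ii\rho\xi}|-|1-\chi|\ge\frac2\pi\rho|\xi|-2\rho|\theta|\ge\frac{\rho|\xi|}\pi,
\]
and the third term suffices. \qed

\subsection{The coefficient $a_1$}

To compute $a_1$ we may keep $c$ fixed. The coefficients in Laplace's method are unchanged by an analytic change of variables at the saddle point, so we put $x=\lambda e^X$ and $ug(x)=(2/c)e^Z$. Up to a constant, $u^{-n}x^{-2k}D^{-k-1/2}$ is then $e^{\Lambda_1(X)+\Lambda_2(Z)}$, where
\[
\Lambda_1=n\log f(\lambda e^X)-2mX,\qquad \Lambda_2=-nZ-(k+\tfrac12)\log(1-2e^Z/c).
\]
Inserting an amplitude $A$ in a one-variable saddle point integral with exponent $\Lambda$ multiplies it, to first order, by
\[
A+\Bigl(\frac{\Lambda'''}{2\Lambda''^2}-\frac{\Lambda'}{\Lambda''}\Bigr)A'-\frac{A''}{2\Lambda''},
\]
evaluated at $0$. Let $\kappa_3$ and $\kappa_4$ be the third and fourth cumulants of $Y$. To leading order, the coefficients of $A'$ and $A''$ are $\kappa_3/(2n\sigma^4)$ and $-1/(2n\sigma^2)$ for $\Lambda_1$, and $1/(2n)$ and $-y/(2n)$ for $\Lambda_2$. The term $d=1$ in \eqref{e:sum} makes a relative contribution $\lambda^2H_1/(cnH_0)$, where for $L\ge2$
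\[
\frac{H_1}{H_0}=\frac18-B_1-xB_1'-\frac{B_0'(B_0'+x+u+1)}2+\frac{(x+u)^2}{24},
\qquad B_1=\frac{u^4(3-2u)}{12(1-u)^3}.
\]
If $H$ is replaced by 1, then $n!\,[u^n]S_k$ becomes $(2m-1)!!\,[x^{2m}]f(x)^n$. The first relative correction to this coefficient is the Edgeworth term $\bigl(\kappa_4/(8\sigma^4)-5\kappa_3^2/(24\sigma^6)\bigr)/n$. Passing to the normalisation $F$ introduces the factor $\St(2m)e^{-c/2-c^2/4}/\Pi$, which is given by \eqref{e:Pi}.

Write $\ell=\log H_0$ as a function of $X$ and $Z$, and evaluate everything at $X=Z=0$. Collecting the terms, we obtain
\begin{equation}\label{e:a1}
\begin{split}
\frac{a_1(c)}\rho={}&\frac{\ell_Z-y(\ell_{ZZ}+\ell_Z^2)}2+\frac{\kappa_3\ell_X}{2\sigma^4}
-\frac{\ell_{XX}+\ell_X^2}{2\sigma^2}+\frac{\lambda^2H_1}{cH_0}\\
&+\frac{\kappa_4}{8\sigma^4}-\frac{5\kappa_3^2}{24\sigma^6}+\frac{c^4+3c^3-3c^2+1}{12c}.
\end{split}
\end{equation}
As $c\to2$ we have $\sigma^2\sim\kappa_3\sim\kappa_4\sim2\rho$ and $y\sim\rho$, and
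\[
\ell_Z\sim-\frac1{2\rho},\quad \ell_{ZZ}\sim-\frac5{18\rho^2},\quad \ell_X\to0,\quad
\ell_{XX}\to\frac29,\quad \frac{\lambda^2H_1}{cH_0}\sim-\frac7{18\rho}.
\]
Hence $a_1(2)=-\frac14+\frac1{72}-\frac1{18}-\frac7{18}-\frac1{24}=-\frac{13}{18}$.

\section{The case of large $c$}\label{s:dense}

We now complete the proof of Theorem~\ref{t:cases}(b). First we show that, for fixed $J\ge1$,
\begin{equation}\label{e:dense}
T/F=1+O(m^{-J})\qquad\text{if }c\ge(4J+4)\log n .
\end{equation}
A graph that is not 2-connected has a vertex $v$, and a set of $l$ other vertices with $1\le l\le(n-1)/2$, such that no edge leaves this set except to $v$. For a given $v$ and a given set, this has probability at most $(1-m/N)^{l(n-1)/2}\le e^{-lc/2}$ in a random $(n,m)$-graph. Summing over the choices gives $T/\binom Nm=1+O(n^2e^{-c/2})$.

As $c\to\infty$ we have $\mu=O(ce^{-c})$ and $\lambda=c(1-\mu)$, so the definition of $F$ gives $F/\binom Nm=\exp(O(nc^3e^{-c}))$. Since $m\le n^2$, \eqref{e:dense} follows.

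Next we show by induction on $j\ge1$ that $a_j=O(c^Ce^{-c})$. A tame function without this property is asymptotic, as $c\to\infty$, to a nonzero constant times an integer power of $c$. Take $m=\lceil(2j+4)n\log n\rceil$ and apply both \eqref{e:dense} and Proposition~\ref{p:middle} with $J=j+1$. By induction, the terms involving $a_1,\dots,a_{j-1}$ are $O(k^{-j-1})$. Hence $a_j(c)=O(c^C/k)$ along this sequence. As $k>n$ and $c=\Theta(\log n)$, this rules out a power of $c$.

In particular, every $a_j$ is bounded. For $c\le(4J+4)\log n$, Theorem~\ref{t:cases}(b) follows from Proposition~\ref{p:middle} with $J+1$ in place of $J$, because $c^C=O(k)$. For larger $c$ we have $a_j(c)=O(m^{-J})$ for $1\le j<J$, and it follows from \eqref{e:dense}.

\section{Proof of Theorems~\ref{t:main} and~\ref{t:k}}\label{s:together}

Regard $a_j$ as a function of $y$, with Taylor series $\sum_ia_{ij}y^i$ at $0$. Since $a_j$ is bounded, for fixed $j$ and $J$ we have
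\begin{equation}\label{e:row}
a_j=\sum_{i<J}a_{ij}y^i+O(y^J)\qquad(0\le y<1).
\end{equation}
We claim that also, for fixed $i$ and $J$,
\begin{equation}\label{e:col}
\gamma_i(k)=\sum_{j<J}a_{ij}k^{-j}+O(k^{-J})\qquad(k\ge1).
\end{equation}
We may assume that $k$ is large. Put $I=3i+J$, and for $l=1,\dots,I$ take $m=lk^4$, so that $y=1/(lk^3)$. Both parts of Theorem~\ref{t:cases} apply, with $I$ terms and error $O(k^{-I})$. Subtracting them and using \eqref{e:row} gives
\[
\sum_{\nu<I}l^{-\nu}\cdot k^{-3\nu}\Bigl(\gamma_\nu(k)-\sum_{j<I}a_{\nu j}k^{-j}\Bigr)=O(k^{-I})
\qquad(l=1,\dots,I).
\]
The matrix $(l^{-\nu})$ is an invertible Vandermonde matrix that does not depend on $k$. So the bracket with $\nu=i$ is $O(k^{3i-I})=O(k^{-J})$, which proves \eqref{e:col}. The case $i=0$ gives the stated estimate for $\omega_k$, since $a_{01}=a_1(2)$.

Now define
\[
\alpha_j=y^{-j}\Bigl(a_j-\sum_{i<j}a_{ij}y^i\Bigr),\qquad
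\beta_i=k^i\Bigl(\gamma_i(k)-\sum_{j\le i}a_{ij}k^{-j}\Bigr).
\]
These are bounded, by \eqref{e:row} and \eqref{e:col}, and $\alpha_0+\beta_0=\omega_k$. Since $1/m=y/k$,
\[
\Sigma_J:=\sum_{j<J}\frac{\alpha_j+\beta_j}{m^j}
=\sum_{j<J}a_jk^{-j}+\sum_{i<J}\gamma_i(k)y^i-\sum_{i,j<J}a_{ij}y^ik^{-j}.
\]
If $m\le k^4$, then $k^{-4J}\le m^{-J}$. Using Theorem~\ref{t:cases}(b) and \eqref{e:col} with $4J$ terms, and then \eqref{e:row}, we get
\[
\frac TF-\Sigma_J=\sum_{J\le j<4J}k^{-j}\Bigl(a_j-\sum_{i<J}a_{ij}y^i\Bigr)+O(m^{-J})=O(m^{-J}).
\]
If $m>k^4$, then $(k^2y)^{4J}\le m^{-J}$. Using Theorem~\ref{t:cases}(a) and \eqref{e:row} with $4J$ terms, and then \eqref{e:col}, we get
\[
\frac TF-\Sigma_J=\sum_{J\le i<4J}y^i\Bigl(\gamma_i(k)-\sum_{j<J}a_{ij}k^{-j}\Bigr)+O(m^{-J})=O(m^{-J}).
\]
This is the expansion in Theorem~\ref{t:main}. It implies \eqref{e:first}, because $\omega_k$ is positive and tends to 1. Finally, $\Sigma_J=\sum_{j<J}a_jk^{-j}+O(k^{-J})$ by \eqref{e:col}, and Theorem~\ref{t:k} follows.

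\section{Enumeration of 2-edge-connected graphs}\label{s:edge}

Kemkes, Sato and Wormald also found the leading term for 2-edge-connected graphs in their range. That result extends in the same way.

\begin{thm}
Theorems~\ref{t:main} and~\ref{t:k} hold for the number of 2-edge-connected $(n,m)$-graphs, with $F$ replaced by $Fe^{\lambda\mu^2/2}$. The numbers $\omega_k$ are the same, and the coefficients $\alpha_j$, $\beta_j$, $a_j$ are replaced by others with the same stated properties.
\end{thm}

\begin{proof}
We go through the changes. Let $B_k$ now count 2-edge-connected graphs of excess $k$; the series $B_0$ is unchanged.

In Lemma~\ref{l:kernel}, the kernels are now the connected bridgeless multigraphs of minimum degree at least 3. A vertex with $a$ loops contributes an extra factor $(1-v)^{2a}/(2^aa!\,v^a)$. The bound on $b_{k,i}$ holds as before, and the index $i$ now runs up to $8k$, so the polynomial formula in Section~\ref{s:small} is valid for $n>5k$. A connected cubic multigraph is bridgeless exactly when it has no loop and no cut-vertex, so $b_{k,0}=b_k$.

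In Section~\ref{ss:exact}, replace blocks by \emph{pieces}, meaning the components left when all bridges are deleted. Let $\cS^{(L)}$ consist of the graphs in which every piece meeting at most one bridge has excess at least $L$. The small pieces have generating function $\Gamma(z)=z+P$.

Let $U(\hat z)$ count the connected graphs with only small pieces, let $p$ count the rooted ones, and put $z=\hat ze^{wp}$. Then $p=z\,d\Gamma/dz=z+uP'$. A connected graph has one more piece than it has bridges, so $U=\Gamma(z)-wp^2/2$. Pruning as before gives $\cG(\hat z)=e^{U}S(z)$, so \eqref{e:prune} becomes
\[
S(z)=\cG(ze^{-wp})\exp(-z+wp^2/2-P).
\]
By \eqref{e:gauss} with $Q=uP'$, Proposition~\ref{p:exact} holds with
\[
H=\sqrt{w/t}\,\exp\bigl(-P-xuP'-\tau s^2/2-s/2-t/8\bigr),\qquad s=x+u+wuP' .
\]
For $L\ge1$ this multiplies $H_0$ by $e^{x(1-u)B_0'}=e^{xu^2/2}$. Accordingly we multiply $h$, $M$ and $F$ by $e^{\lambda\mu^2/2}$, which is bounded, is analytic at $y=0$, and equals 1 there.

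The ratio $e^{(xu^2-\lambda\mu^2)/2}$ is $O(1)$ on the ball in Lemma~\ref{l:bounds} and is $e^{O(c)}$ on $\cT$, and its Taylor coefficients are tame. So that lemma and the expansion of \eqref{e:sum} are unaffected. A graph in $\cS^{(L)}$ that is not 2-edge-connected has two pieces that each meet at most one bridge. It therefore decomposes as in Lemma~\ref{l:one}, with the same bound.

In Section~\ref{s:dense} we need only that 2-connected graphs are 2-edge-connected and that $\lambda\mu^2=O(c^3e^{-2c})$. The argument of Section~\ref{s:together} then applies. The value $a_1(2)$ is unchanged because, by \eqref{e:col}, it is determined by the numbers $\omega_k$.
\end{proof}

\end{document}
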